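# Exact statistics of rupture cascades at a finite loading rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the burst statistics of a mean-field model of a cohesive solid loaded to failure at a finite rate. Overloaded beams break after a bounded random delay, and breakings are grouped into bursts by a correlation time, as in discrete element simulations of rocks. We obtain the joint distribution of burst size, energy, and duration at every rate, and find a transition when the dimensionless rate $\theta$ reaches 1. Below it the quasi-static exponents survive exactly. Above it, where stationary avalanche theory gives a continuous signal, new power laws appear, with size exponent $\tau=2+1/(1+\theta)$ and duration exponent $\beta=2+2/\theta$. At all rates the exponent $\nu_T$ relating duration to size obeys $\tau+\nu_T=3$. Published simulations of porous rock give $3.02$ for this sum.

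---

Porous materials under load emit scale-free crackling noise long before they fail [1]. Its exponents are used to infer how damage develops, so it is important to know what determines them. Kun, Varga, Lennartz-Sassinek, and Main [2,3] resolved the sources of this noise in a dynamic discrete element model (DEM) of a sedimentary rock. They grouped beam breakings into bursts using a correlation time $t_c$ and collected all bursts up to the peak load. The size $\Delta$, energy $E$, and duration $T$ followed power laws with fitted exponents $\tau=2.22$, $\alpha=2.02$, and $\beta=2.4$. The mean duration grew as $\Delta^{\nu_T}$ with $\nu_T=0.8$. Similar statistics were later found under tension [4]. These values differ markedly from the quasi-static mean-field ones, $\tau=\alpha=5/2$, $\beta=4$, and $\nu_T=1/2$, and to our knowledge no theory accounts for them jointly.

Analytical work has largely treated the approach to failure and the loading rate separately. Fiber bundles describe the former. The exponent $5/2$ of Hemmer and Hansen [5,6] changes to 3 for fixed load steps [7] and to $9/4$ for a finely tuned constitutive curve [8]. Viscoelastic bundles have been solved under quasi-static driving [9], and strain rate effects were recently studied in a bundle without athermal avalanches [10]. The effect of the rate is known in the Alessandro-Beatrice-Bertotti-Montorsi (ABBM) model at a fixed distance from criticality [11,12]. There the exponents decrease linearly up to a critical rate, beyond which avalanches merge into a continuous signal. White and Dahmen [13] traced this to the temporal overlap of independent avalanches, an idea on which we build. Related effects occur in self-exciting point processes [14,15].

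Here we solve a model in which the approach to failure and the finite rate act together. The outcome is the reverse of the stationary one: the exponents are independent of the rate below the critical rate, and vary continuously above it. All results are derived for this model, and the comparison with the DEM uses only published exponents.

The model consists of $N$ parallel beams of unit stiffness. Their breaking thresholds are independent, with distribution function $F$ and density $f$. The beams are loaded through a spring of stiffness $\kappa N$ whose far end moves at constant speed. When $k(t)$ beams are broken, the intact ones have the strain

$$\varepsilon(t)=\frac{vt}{(1+\kappa)N-k(t)}. \tag{1}$$

The case $\kappa=0$ describes a force increasing at rate $v$. A beam is *overloaded* once $\varepsilon$ reaches its threshold. It then breaks after an independent random delay and releases the energy $\varepsilon^2/2$. The delay represents the time needed for stress transfer. It may have any distribution on $(0,t_c)$, and its mean is $t_0$. As in Ref. [2], a burst is a maximal sequence of breakings with gaps shorter than $t_c$. Its size $\Delta$ is the number of breakings, and $T$ is the time from the first to the last.

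The constitutive curve is $\sigma(x)=x[1+\kappa-F(x)]$, where $x$ denotes a fixed value of the strain. We define

$$m(x)=\frac{xf(x)}{1+\kappa-F(x)},\qquad \mu(x)=\frac{vf(x)}{1+\kappa-F(x)}, \tag{2}$$

so that $\sigma'=(1+\kappa-F)(1-m)$. We assume that stability is lost at a generic quadratic maximum $x_c$. That is, $m<1$ below $x_c$, $m(x_c)=1$, and $b=m'(x_c)>0$. The density is continuous on $[0,x_c]$, positive for $x>0$, and continuously differentiable near $x_c$. The dimensionless loading rate is

$$\theta=2\mu(x_c)t_0=2vt_0/x_c. \tag{3}$$

Let $n(\cdot)$ be the expected number of bursts per beam that start below $x_c$ and have a stated property, in the limit $N\to\infty$ at fixed $v$. The exponents are defined by the behavior as $y\to\infty$:

$$n(\Delta>y)\propto y^{1-\tau},\quad n(E>y)\propto y^{1-\alpha},\quad n(T>y)\propto y^{1-\beta},\quad \langle T\rangle_{\Delta>y}\propto y^{\nu_T}.$$

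Our main result is that these laws hold, with finite positive amplitudes, and that

$$\tau=\alpha=\frac52,\qquad \beta=4,\qquad \nu_T=\frac12\qquad (0<\theta<1), \tag{4}$$

$$\tau=\alpha=2+\frac1{1+\theta},\qquad \beta=2+\frac2\theta,\qquad \nu_T=\frac{\theta}{1+\theta}\qquad(\theta>1). \tag{5}$$

At $\theta=1$, Eq. (4) holds with logarithmic factors. Hence at every rate

$$\tau+\nu_T=3,\qquad \beta\nu_T=2. \tag{6}$$

In the derivation we measure time in units of $2t_0$, so that $\mu(x_c)=\theta$. The sign $\simeq$ means that the ratio of the two sides tends to one. The positive constants $C$ and $c$ depend only on the model parameters and may change from line to line.

We first take the limit $N\to\infty$. Fix $0<x<x_c$ and put $t_x=N\sigma(x)/v$. The empirical threshold distribution $F_N$ converges uniformly to $F$, and the bounds on the delay imply

$$NF_N(\varepsilon(t-t_c))\le k(t)\le NF_N(\varepsilon(t^-)).$$

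By the upper bound and Eq. (1), the strain cannot reach a value $x'\in(x,x_c)$ before the time $N[\sigma(x')-o(1)]/v$. Thus $\varepsilon(t_x)\le x+o(1)$. Among the last $\lfloor\sqrt N\rfloor$ intervals of length $t_c$ before $t_x$, there is then one in which the strain grows by $O(N^{-1/2})$. At its end the lower bound gives $\sigma(\varepsilon)\ge\sigma(x)-o(1)$. It follows that $\varepsilon(t_x)\to x$ and $k(t_x)/N\to F(x)$. By monotonicity the convergence is locally uniform in $x$.

Given the past, the thresholds not yet reached are independent and follow $F$ conditioned to exceed $\varepsilon$. A breaking raises the strain by $\varepsilon/[(1+\kappa)N-k-1]$, with simultaneous breakings taken in turn. Near $t_x$ it therefore overloads a binomial number of beams, which converges to a Poisson number of mean $m(x)$. Between breakings the drive overloads beams at a rate converging to $\mu(x)$.

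To control the influence of earlier times, take a window around $t_x$ whose length is a small multiple of $N$. With probability tending to one, the mean offspring number stays below some $m^*<1$ in this window and the driving rate of overloads stays below some $\mu^*$. Stop the process if either bound fails. Overloads that are $j$ generations removed from the drive then occur at a mean rate of at most $\mu^*(m^*)^j$. Beams already overloaded at the start of the window need of order $N$ generations to affect its center, so their contribution is $O(Ne^{-cN})$. For any fixed $M$, the expected number of overloaded but unbroken beams at time $t_x-M$ is thus at most $\mu^*t_c/(1-m^*)+o(1)$.

On $[t_x-M,t_x+M]$ the breakings can now be coupled, with probability tending to one, to a subcritical branching process with immigration. Its initial population is tight uniformly in $M$, so its effect near $t_x$ vanishes as $M\to\infty$. The local limit is therefore a stationary Hawkes process [16]. In it, independent *cascades* start at Poisson times of rate $\mu(x)$, and each breaking has a Poisson number of offspring with mean $m(x)$.

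Let $r(x)$ be the rate of bursts in this process and $P_x$ the law of one burst, with $E=x^2\Delta/2$. Bursts start at least $t_c$ apart, so bounded convergence applies to their count up to any $t_x$. Each later burst that starts below $x_c$ begins with one of the $N[F(x_c)-F(x)+o(1)]$ remaining beams weaker than $x_c$. These bursts are negligible as $x\to x_c$, and we obtain

$$n(\cdot)=\int_0^{x_c}\frac{\sigma'(x)}{v}\,r(x)\,P_x(\cdot)\,dx. \tag{7}$$

The law $P_x$ can be found exactly. Let a cascade have $S$ breakings spread over a time $L$. The standard moments are $\langle S\rangle=(1-m)^{-1}$ and $\langle S^2\rangle=(1-m)^{-3}$. Let every breaking cover the following time interval of length $t_c$, and call uncovered times *silent*. Since all delays are shorter than $t_c$, a cascade covers one interval of length $L+t_c$. Bursts correspond to the connected covered intervals, whose length is $B=T+t_c$. They are the busy periods of an infinite-server queue, a representation used for Hawkes processes in Ref. [17]. With

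$$h_m(u)=\Pr(L+t_c>u),\qquad H_m(t)=\int_0^t h_m(u)\,du,$$

the probability of silence is $P_0=e^{-\mu H_m(\infty)}$, and $r=\mu P_0$.

Start from silence at time 0, and let $X_t$ be the total size of the cascades begun by time $t$. Define $U_\lambda(t)=\langle e^{-\lambda X_t};\,t\text{ is silent}\rangle$, where the semicolon restricts the average to an event. Each burst is preceded by an independent exponential silent period of mean $1/\mu$. Summing over the number of completed bursts gives the Laplace transform

$$\hat U_\lambda(s)=\frac1{\mu+s}\sum_{j\ge0}\left[\frac{\mu\langle e^{-\lambda\Delta-sB}\rangle}{\mu+s}\right]^j .$$

This yields Takács' busy period formula [18] with the size included,

$$\mu\left\langle1-e^{-\lambda\Delta-sB}\right\rangle=\frac1{\hat U_\lambda(s)}-s. \tag{8}$$

Because cascades start at Poisson times, $\ln U_\lambda(t)=-\mu\int_0^t[1-\langle e^{-\lambda S};L+t_c\le u\rangle]\,du$. The probability of a given tree depends on $m$ only through the factor $m^{S-1}e^{-mS}$. Define $\tilde m\le m$ by $\tilde me^{-\tilde m}=me^{-m-\lambda}$. Weighting trees by $e^{-\lambda S}$ then replaces $m$ by $\tilde m$ and multiplies every probability by $Z=\tilde m/m$. Hence

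$$U_\lambda(t)=\exp\left[-\mu(1-Z)t-\mu ZH_{\tilde m}(t)\right]. \tag{9}$$

Equations (7)–(9) determine the joint distribution of $\Delta$, $E$, and $T$ at every loading rate.

Its tails depend on $h_m$ at a small distance $\delta=-\ln m$ from failure. Put $G_\delta(u)=2\delta/(e^{2\delta u}-1)$ and $G_0(u)=1/u$, so that $G_\delta\le1/u$ and $|G_\delta'|\le1/u^2$. The probability $q_j$ that a cascade reaches generation $j$ obeys $q_{j+1}=1-e^{-mq_j}$ with $q_0=1$. Write $(1-e^{-y})^{-1}=1/y+1/2+g(y)$, where $0\le g(y)\le y/12$. Iteration gives

$$\frac{m^j}{q_j}=1+\sum_{i=1}^jm^i\left[\frac12+g(mq_{i-1})\right].$$

The right side is at least $(1-m^j)/(2\delta)$, so $q_j\le G_\delta(j/2)\le2/j$. Inserting this in the bound on $g$ shows that the right side exceeds $(1-m^j)/(2\delta)$ by at most $C\ln(j+1)$. Since $m^{-j}G_\delta(j/2)^2=\delta^2/\sinh^2(\delta j/2)\le4/j^2$, we find for $j\ge1$

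$$0\le G_\delta(j/2)-q_j\le Cj^{-2}\ln(j+1).$$

To convert generations into time, let $j_\pm=\lfloor2u\pm u^{2/3}\rfloor$. The delays are bounded and have mean $1/2$, so Hoeffding's inequality gives, for large $u$,

$$q_{j_+}-e^{-cu^{1/3}}\le\Pr(L>u)\le q_{j_-}+2ue^{-cu^{1/3}}.$$

The lower bound follows one line of descent to generation $j_+$. The upper bound sums over the generations before $j_-$, each of which has mean population at most one. Moreover, $L>u$ requires more than $u/t_c$ generations. Together these estimates yield, uniformly for $u\ge1$ and $0\le\delta\le1$,

$$|h_m(u)-G_\delta(u)|\le Cu^{-4/3},\qquad h_m(u)\le CG_\delta(cu). \tag{10}$$

Tree probabilities are continuous in $m$ and critical trees are finite, so $h_m\to h_1$ pointwise as $\delta\to0$. Integration of Eq. (10) and dominated convergence give

$$\int_t^\infty h_m\,du=-\ln(1-e^{-2\delta t})+O(t^{-1/3}),\qquad H_m(\infty)=a-\ln(2\delta)+o(1), \tag{11}$$

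where $t\ge1$ and $a=\lim_{t\to\infty}[H_1(t)-\ln t]$. Since $\mu=\theta+O(\delta)$, the probability of silence vanishes at failure as $P_0\simeq(2\delta e^{-a})^\theta$.

Two times now compete: the lifetime $1/\delta$ of the longest cascades, and the time $\delta^{-\theta}$ needed for a silence to occur by chance. We define

$$D(\delta)=\begin{cases}1/\delta,&\theta<1,\\ \ln(1/\delta)/(2\delta),&\theta=1,\\ J\delta^{-\theta},&\theta>1,\end{cases}\qquad J=\left(\frac{e^a}{2}\right)^{\theta}\int_0^\infty e^{-\theta H_1(t)}dt, \tag{12}$$

and show that $D$ is the duration of large bursts. Let

$$\psi(t)=\frac{U_0(t)}{P_0}-1=\exp\left(\mu\int_t^\infty h_m\,du\right)-1.$$

For small $\delta$ we have $0\le\psi(t)\le C[\delta(1+t)]^{-\theta}e^{-c\delta t}$. This follows from Eq. (11) for $t\le1/\delta$ and from the second bound in Eq. (10) for $t\ge1/\delta$. Consequently

$$\int_0^\infty t^j\psi\,dt\le C\delta^{-j}D\le CD^{j+1},\qquad j=0,1,2. \tag{13}$$

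For $\theta\ge1$ we have, more precisely, $\int\psi\,dt\simeq D$. If $\theta>1$, this holds because $P_0\psi(t)\to e^{-\theta H_1(t)}$ under the integrable bound $C(1+t)^{-\theta}$. If $\theta=1$, Eq. (11) gives $\psi\simeq1/(2\delta t)$ uniformly for $|\ln\delta|\le t\le1/(\delta|\ln\delta|)$, and the bound on $\psi$ shows that the other times contribute $o(D)$.

At $\lambda=0$, Eq. (8) reads

$$r\left\langle1-e^{-sB}\right\rangle=\frac{s}{1+s\hat\psi(s)}-P_0s. \tag{14}$$

The right side is analytic at $s=0$. Expanding it and using Eq. (13) gives $r\langle B^j\rangle\le CD^{j-1}$ for $1\le j\le4$.

For the size, we stop the compound Poisson process $X_t$ at the end $I+B$ of the first busy period, where $I$ is the initial silence. This is a stopping time if each cascade is revealed when it starts, and its mean is $1/r$. Wald's identities give

$$r\langle\Delta\rangle=\mu\langle S\rangle,\qquad r\left\langle[\Delta-\mu\langle S\rangle(I+B)]^2\right\rangle=\mu\langle S^2\rangle.$$

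With $\langle I^2\rangle=2/\mu^2$ and $r\le\mu$, it follows that

$$r\left\langle\left(\Delta-\frac{\mu B}{1-m}\right)^2\right\rangle\le\frac{6\mu}{(1-m)^3}. \tag{15}$$

We introduce the scaled size $\xi=\delta\Delta/D$ and the scaled duration $\eta=B/D$. Let $\Pi_\delta$ be their joint law multiplied by $rD$. The moment bounds become

$$\int(\xi+\xi^2+\eta+\eta^4)\,d\Pi_\delta\le C,\qquad \int\left(\xi-\frac{\mu\delta}{1-m}\eta\right)^2d\Pi_\delta\le\frac{C}{\delta D}. \tag{16}$$

We next show that, as $\delta\to0$, the measure $\Pi_\delta$ converges weakly away from the origin to a limit $\Pi$.

For $\theta\ge1$ we have $\delta D\to\infty$. Equation (13) then gives $\int t\psi\,dt=o(D^2)$, so that $\hat\psi(s/D)\simeq D$. By Eq. (14), $\int(1-e^{-s\eta})\,d\Pi_\delta\to s/(1+s)$, which identifies the limiting density of $\eta$ as $e^{-\eta}$. The second bound in Eq. (16) tends to zero and ties the size to the duration. Therefore

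$$d\Pi=e^{-\eta}d\eta\quad\text{on the line }\xi=\theta\eta\qquad(\theta\ge1). \tag{17}$$

A large burst in this regime is a long chain of overlapping cascades. Its exponential length resembles that of a busy period in heavy traffic [19].

For $\theta<1$ we use Eq. (9) with $\lambda\delta^2$ in place of $\lambda$. Then $-\ln\tilde m\simeq\omega\delta$ with $\omega=\sqrt{1+2\lambda}$, and $(1-Z)/\delta\to\omega-1$. Equation (11) gives

$$\frac{U_{\lambda\delta^2}(t/\delta)}{P_0}\to\omega^\theta e^{-\theta(\omega-1)t}\left(1-e^{-2\omega t}\right)^{-\theta}.$$

The left side is at most $1+\psi(t/\delta)\le1+Ct^{-\theta}$, so the Laplace transforms converge for $s>0$. The limit is a beta integral, and Eq. (8) yields

$$\int(1-e^{-\lambda\xi-s\eta})\,d\Pi_\delta\to\Psi(\lambda,s)=\frac{2\omega^{1-\theta}\,\Gamma(w+1-\theta)}{\Gamma(w)\,\Gamma(1-\theta)},\qquad w=\frac{s+\theta(\omega-1)}{2\omega}. \tag{18}$$

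This is the ABBM regime, whose size and duration laws are known [11,12].

The functions in Eq. (18) are concave, so their derivatives also converge. The finite measures $(\xi+\eta)\Pi_\delta$ are tight by Eq. (16), and thus converge to the measure with Laplace transform $(\partial_\lambda+\partial_s)\Psi$. This defines $\Pi$. If $\Pi$ were confined to the axes, $\Psi(\lambda,s)-\Psi(0,s)$ would not depend on $s$. For $\lambda>0$, however, this difference is positive as $s\to0$ and is $O(s^{-\theta})$ as $s\to\infty$. Hence $\Pi$ has mass where $\xi,\eta>0$, and all amplitudes below are positive.

We can now integrate over the loading history. Fix a small $\delta_0$. For $\delta\ge\delta_0$, monotonicity of $h_m$ in $m$ gives $\psi\le Ce^{-ct}$. Equations (14) and (15) then bound $r\langle B^4\rangle$ and $r\langle\Delta^2\rangle$ uniformly. This part of the history contributes $O(y^{-2})$ to $n(\Delta>y)$ and $O(y^{-4})$ to $n(T>y)$, which will be negligible. Close to failure the weight in Eq. (7) is

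$$\frac{\sigma'}{v}|dx|\simeq A\,\delta\,d\delta,\qquad A=\frac{f(x_c)}{\theta b}.$$

For the size distribution, set $\gamma=\max(1,\theta)$, define $\delta_y$ by $D(\delta_y)/\delta_y=y$, and substitute $\delta=u\delta_y$. The condition $\Delta>y$ becomes $\xi>\ell$, where $\ell=y\delta/D(\delta)\to u^{1+\gamma}$. Since $\delta D$ is nonincreasing, $\ell\ge u^2$ for $u\ge1$. Equation (7) gives

$$n(\Delta>y)\simeq\frac{A\delta_y}{y}\int_0^{\delta_0/\delta_y}\ell\,\Pi_\delta(\xi>\ell)\,du\simeq\frac{A\delta_y}{(2+\gamma)y}\int\xi^{\frac{2+\gamma}{1+\gamma}}\,d\Pi. \tag{19}$$

The limit may be taken under the integral because the integrand converges for almost every $u$ and is at most $C\min(1,u^{-2})$ by Eq. (16). The tail comes from an arbitrarily small neighborhood of $x_c$, so the energy distribution obeys $n(E>y)\simeq n(\Delta>2y/x_c^2)$.

For the duration, define $\bar\delta_y$ by $D(\bar\delta_y)=y$ and substitute $\delta=u\bar\delta_y$. Now $B>y$ means $\eta>\bar\ell$, where $\bar\ell=y/D(\delta)\to u^\gamma$ and $\bar\ell\ge u$ for $u\ge1$. The shift $B=T+t_c$ does not affect the tail, and

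$$n(T>y)\simeq\frac{A\bar\delta_y^2}{y}\int_0^{\delta_0/\bar\delta_y}u\,\bar\ell\,\Pi_\delta(\eta>\bar\ell)\,du\simeq\frac{A\bar\delta_y^2}{(2+\gamma)y}\int\eta^{\frac{2+\gamma}{\gamma}}\,d\Pi. \tag{20}$$

Here Eq. (16) bounds the integrand by $C\min(u,u^{-2})$.

For $\theta<1$ we have $\delta_y=y^{-1/2}$ and $\bar\delta_y=1/y$, which proves $\tau=\alpha=5/2$ and $\beta=4$. The rate enters only the amplitudes. For $\theta>1$, Eqs. (12) and (17) give the exponents $\tau$, $\alpha$, and $\beta$ of Eq. (5), with

$$n(\Delta>y)\simeq\frac{A\,\Gamma(\tau)}{(2+\theta)J}\left(\frac{\theta J}{y}\right)^{\tau-1},\qquad n(T>y)\simeq\frac{A\,\Gamma(\beta)}{(2+\theta)J}\left(\frac Jy\right)^{\beta-1}. \tag{21}$$

At the transition $\theta=1$ they give

$$n(\Delta>y)\simeq\frac{A\sqrt{\pi\ln y}}{8\,y^{3/2}},\qquad n(T>y)\simeq\frac{A\ln^2y}{2\,y^3}. \tag{22}$$

As a check, $\Psi(\lambda,0)/\theta\to\omega-1$ when $\theta\to0$, which corresponds to the size density $(2\pi)^{-1/2}\xi^{-3/2}e^{-\xi/2}$ for $\Pi/\theta$. Inserted in Eq. (19), it gives $2f(x_c)y^{-3/2}/(3b\sqrt{2\pi})$. This is the Hemmer-Hansen law [5], including its amplitude.

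The correlation time enters the tails (19) and (20) only through $J$. The exponents are therefore independent of $t_c$ as long as it exceeds the delays, even though it decides which cascades merge. The same insensitivity was observed in the DEM [2].

The waiting time $t_w$ between bursts is $t_c$ plus an exponential time of mean $1/\mu$. Equation (7) therefore gives

$$n(t_w>t_c+y)=\int_0^{x_c}f\,(1-m)\,P_0\,e^{-\mu y}\,dx. \tag{23}$$

Suppose that $f(x)\simeq f_0x^{\rho-1}$ at small $x$ with $\rho>1$, as for Weibull thresholds. For large $y$ the integral is dominated by small $x$, where $\mu\simeq vf/(1+\kappa)$ and $(1-m)P_0\to1$. Rescaling $x$ by $y^{-1/(\rho-1)}$ gives a tail proportional to $y^{1-z}$ with $z=2+1/(\rho-1)$. This is the familiar effect of a varying event rate [1]. The exponent approaches the DEM value $z=2.0$ when very weak beams are rare.

It remains to determine how duration and energy depend on size. The total duration of the bursts with $\Delta>y$ follows from the substitution used in Eq. (19):

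$$\int_{\Delta>y}B\,dn\simeq A\delta_y^2\int_0^{\delta_0/\delta_y}u\,du\int_{\xi>\ell}\eta\,d\Pi_\delta\simeq\frac{A\delta_y^2}{2}\int\eta\,\xi^{\frac{2}{1+\gamma}}\,d\Pi. \tag{24}$$

By Hölder's inequality and Eq. (16), the inner integral is at most $C\min(1,\ell^{-3/2})$, which justifies the limit. The same inequality bounds the contribution of $\delta\ge\delta_0$ by $O(y^{-3/2})=o(\delta_y^2)$. Dividing by Eq. (19) gives $\langle T\rangle_{\Delta>y}\propto y\delta_y$. Hence $\nu_T=\gamma/(1+\gamma)$, with an extra factor $\sqrt{\ln y}$ at $\theta=1$. This completes the derivation of Eqs. (4)–(6).

The sum rule (6) has a simple meaning. Bursts larger than $y$ account for a fraction of order $\delta_y$ of the beams, so $y^{2-\tau}\propto\delta_y$. During these bursts beams break at a rate of order $1/\delta_y$, so $y^{\nu_T-1}\propto\delta_y$ as well.

The energy is asymptotically proportional to the size, but at high rates this limit is approached slowly. For $\theta>1$ the integrand of Eq. (19) is $O(u^{-1-\theta})$, so we may insert the additional factor $x_c-x\simeq u\delta_y/b$. The result is

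$$\langle E/\Delta\rangle_{\Delta>y}=\frac{x_c^2}{2}\left[1-(K+o(1))\,y^{-1/(1+\theta)}\right],\qquad K>0. \tag{25}$$

A fit of $\langle E\rangle\propto\Delta^{\nu_E}$ over a limited range is thus expected to give $\nu_E>1$, and correspondingly $\alpha<\tau$.

To compare with the DEM, we fix $\theta=4$ from the reported $\nu_T=0.8$. The other exponents then follow:

| | $\nu_T$ | $\tau$ | $\beta$ | $\alpha$ | $\nu_E$ |
|---|---|---|---|---|---|
| Quasi-static mean field | 0.5 | 2.5 | 4 | 2.5 | 1 |
| This work, $\theta=4$ | 0.8 (input) | 2.2 | 2.5 | 2.2 | 1 |
| DEM before the peak [2] | 0.8 | 2.22 | 2.4 | 2.02 | 1.15 |

Reference [2] already noted the relation $\beta=(\tau+\nu_T-1)/\nu_T$. The independent test is therefore the sum rule, for which the DEM gives $\tau+\nu_T=3.02$. The energy exponents deviate in the direction indicated by Eq. (25).

This agreement does not prove that overlap controls the DEM. We have fitted $\theta$ rather than measured it, and slow corrections such as that in Eq. (25) may affect the other fitted exponents too. The model also does not describe the spatial clustering of bursts or the long waiting times after the largest ones. The explanation can, however, be tested directly. Since $\theta$ is proportional to the loading rate, halving the strain rate should move $(\tau,\beta,\nu_T)$ toward $(7/3,\,3,\,2/3)$. Reducing it more than fourfold should give the values in Eq. (4).

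In conclusion, we have obtained the joint statistics of size, energy, and duration for rupture cascades in a mean-field solid driven to failure at a finite rate. The quasi-static exponents hold over the whole interval $\theta<1$. At higher rates distinct bursts persist up to failure and obey a new family of power laws, for any bounded delay distribution and any smooth disorder with a quadratic maximum. One exponent then determines the other three. A size exponent between 2 and $5/2$ can thus arise without any spatial stress concentration, and the relation $\tau+\nu_T=3$ offers a way to check for this possibility in simulations and acoustic emission catalogs.

**References**

[1] J. Baró, Á. Corral, X. Illa, A. Planes, E. K. H. Salje, W. Schranz, D. E. Soto-Parra, and E. Vives, Phys. Rev. Lett. **110**, 088702 (2013).

[2] F. Kun, I. Varga, S. Lennartz-Sassinek, and I. G. Main, Phys. Rev. Lett. **112**, 065501 (2014); arXiv:1402.6475.

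[3] F. Kun, I. Varga, S. Lennartz-Sassinek, and I. G. Main, Phys. Rev. E **88**, 062207 (2013).

[4] C. Szuszik, I. G. Main, and F. Kun, R. Soc. Open Sci. **10**, 230528 (2023).

[5] P. C. Hemmer and A. Hansen, J. Appl. Mech. **59**, 909 (1992).

[6] S. Pradhan, A. Hansen, and B. K. Chakrabarti, Rev. Mod. Phys. **82**, 499 (2010).

[7] P. C. Hemmer and S. Pradhan, Phys. Rev. E **75**, 046101 (2007).

[8] R. C. Hidalgo, K. Kovács, I. Pagonabarraga, and F. Kun, Europhys. Lett. **81**, 54005 (2008).

[9] J. Baró and J. Davidsen, Phys. Rev. E **97**, 033002 (2018).

[10] J. Weiss, arXiv:2602.13331 (2026).

[11] B. Alessandro, C. Beatrice, G. Bertotti, and A. Montorsi, J. Appl. Phys. **68**, 2901 (1990); G. Durin and S. Zapperi, arXiv:cond-mat/0404512.

[12] A. Dobrinevski, P. Le Doussal, and K. J. Wiese, Phys. Rev. E **85**, 031105 (2012); **88**, 032106 (2013).

[13] R. A. White and K. A. Dahmen, Phys. Rev. Lett. **91**, 085702 (2003).

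[14] K. Kanazawa and D. Sornette, Phys. Rev. Lett. **125**, 138301 (2020).

[15] D. Notarmuzi, C. Castellano, A. Flammini, D. Mazzilli, and F. Radicchi, Phys. Rev. E **103**, L020302 (2021).

[16] A. G. Hawkes and D. Oakes, J. Appl. Probab. **11**, 493 (1974).

[17] M. Costa, C. Graham, L. Marsalle, and V. C. Tran, Adv. Appl. Probab. **52**, 879 (2020); C. Graham, Ann. Appl. Probab. **31**, 2844 (2021).

[18] L. Takács, *Introduction to the Theory of Queues* (Oxford University Press, New York, 1962).

[19] P. Hall, Stochastic Process. Appl. **19**, 259 (1985).
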